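\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\calS}{\mathcal{S}}
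\newcommand{\calV}{\mathcal{V}}

\begin{document}
\pagestyle{plain}
\title{The Schubert problems that admit an arithmetic count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Srinivasan and Wickelgren counted the lines meeting $2n-2$ codimension two planes in $\bP^n$, for $n$ odd, by an identity in the Grothendieck--Witt group. We determine all Schubert problems on all Grassmannians that have such a count, over any field of characteristic not $2$. A problem has a local index obeying conservation of number exactly when rows and columns can be deleted from its Young diagrams, without changing the number of solutions, so that a parity condition holds. The index is then unique up to a constant, and we compute it and its sum. Some of the problems counted in this way are not orientable. For the original problem with $n\geq 4$ even, we show that no index defined at all simple solutions has a constant sum.
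\end{abstract}
\maketitle

\section{Introduction}

Schubert found that $2n-2$ general codimension two planes in complex projective $n$-space are met by $\frac{(2n-2)!}{n!(n-1)!}$ lines. Over an arbitrary field $k$, the fields of definition $k(L)$ of these lines vary with the planes. Srinivasan and Wickelgren \cite[Theorem 2]{SW} showed that for $n$ odd the lines nevertheless satisfy
\begin{equation}\label{SWcount}
\sum_L \Tr_{k(L)/k}\langle i(L)\rangle=\frac12\,\frac{(2n-2)!}{n!(n-1)!}\,\bigl(\langle1\rangle+\langle-1\rangle\bigr)
\end{equation}
in the Grothendieck--Witt group $\GW(k)$. Here $\langle a\rangle$ is the form $axy$, and $\Tr$ composes a form with the field trace. The index $i(L)$ is a determinant built from the points where $L$ meets the planes and the hyperplanes it spans with them. For $n=3$ it can be taken to be a difference of two cross-ratios.

The hypothesis that $n$ is odd serves to orient a vector bundle. It leaves open whether some other index works for $n$ even, and more generally which Schubert problems have an identity like \eqref{SWcount}. This paper answers both questions.

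Throughout, $k$ has characteristic not $2$. A \emph{Schubert problem} for $m$-dimensional subspaces $W\subset k^{m+p}$ is a tuple $\bl=(\lambda^1,\dots,\lambda^r)$ of Young diagrams, each in its own $m\times p$ rectangle, with $mp$ boxes in total. Let $d(\bl)$ be the degree of the product of their Schubert classes (so $d(\bl)=1$ if $mp=0$). We call $\bl$ \emph{solvable} if $d(\bl)>0$.

A \emph{corner} is a box that ends both its row and its column. A corner in row $a$ and column $b$ stands for the condition $\dim (W\cap F)\geq a$, where $F$ is a subspace of dimension $p+a-b$. A \emph{configuration} is a choice of these subspaces, nested for each diagram and each given a basis. Recorded by the matrices of the inclusions, the configurations fill an affine space $B$ outside a subset of codimension at least two. A \emph{solution} is a subspace $W$ together with nested $a$-dimensional subspaces of the $W\cap F$. For a general configuration these are the $W\cap F$ themselves. Configurations with a solution form a smooth variety $Y$, and the projection $\pi\colon Y\to B$ has degree $d=d(\bl)$. A solution is \emph{simple} if $\pi$ is \'etale there.

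A \emph{weight} for a solvable problem is a class $w\in k(Y)^*/(k(Y)^*)^2$. It gives a solution of a general configuration over a field $K\supseteq k$ the index $\ind_W=\Tr_{K(W)/K}\langle w(W)\rangle$. The sum of the indices for the generic configuration is the \emph{count}
\[
e(w)=\Tr_{k(Y)/k(B)}\langle w\rangle\in \GW(k(B)).
\]
The count is \emph{constant} if it lies in $\GW(k)$. We call $w$ \emph{regular} if it is represented by a unit near every simple solution, so that every simple solution has an index.

\begin{tm}\label{thm:simple}
Let $m,p\geq2$, and consider the $m$-dimensional subspaces of $k^{m+p}$ that meet $mp$ subspaces of dimension $p$ nontrivially. There is a regular weight with constant count if and only if $m$ and $p$ are both even. It is then unique up to a factor in $k^*$.

In particular, for the lines meeting $2n-2$ codimension two planes in $\bP^n$, with $n\geq3$, no regular weight has constant count when $n$ is even. When $n$ is odd, the constant multiples of $i(L)$ are the only ones that do.
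\end{tm}

For arbitrary Schubert problems we ask for conservation of number in its local form. A weight is \emph{conserved} if, whenever a generic configuration degenerates, the indices of the solutions tending to a given isolated solution add up to a class that survives in the limit (Definition~\ref{df:conserved}). The limit is the index of that solution, simple or not. Indices coming from Euler numbers, such as $i(L)$, have this property.

The classification is in terms of the diagrams. In each of the $r$ rectangles, \emph{keep} $m'$ rows and $p'$ columns and \emph{discard} the others. The numbers $m'$ and $p'$ are the same for all the rectangles, but the chosen rows and columns need not be. The kept or discarded rows, crossed with the kept or discarded columns, cut four tuples of diagrams out of $\bl$. Let $\bl'$ be the tuple cut out by the kept rows and kept columns. We call the choice a \emph{minor} if all four tuples are solvable Schubert problems and $d(\bl')=d(\bl)$. For instance, keeping everything is a minor. A minor is \emph{even} if:
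\begin{enumerate}
\item[(E1)] for each corner of each $\lambda^i$, say in row $a$ and column $b$, the kept rows of length $b$ and the kept columns of height $a$ are together even in number;
\item[(E2)] $m'+p'$ has the same parity as the total number of kept nonempty rows.
\end{enumerate}
Lengths and heights are measured in $\lambda^i$. The minor is \emph{double} if each rectangle has an even number of kept rows of each length and of kept columns of each height, zero included. Then $\bl'$ is tiled by $2\times2$ squares, and shrinking these to boxes gives a Schubert problem $\bl'/2$.

\begin{tm}\label{thm:main}
Let $\bl$ be a Schubert problem with $d=d(\bl)>0$.
\begin{enumerate}
\item There is a conserved weight for $\bl$ if and only if $\bl$ has an even minor.
\item The conserved weight is then unique up to a factor in $k^*$.
\item Given an even minor, let $s=d(\bl'/2)$ if it is double and $s=0$ otherwise. After scaling the conserved weight by a constant, every configuration with finitely many solutions, over any field $K\supseteq k$, satisfies
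\[
\sum_W \ind_W=\frac{d+s}{2}\,\langle1\rangle+\frac{d-s}{2}\,\langle-1\rangle\qquad\text{in }\GW(K).
\]
\end{enumerate}
\end{tm}

The weight is explicit. It is the Jacobian determinant of the intersection, multiplied by two determinants of the same kind attached to the discarded columns and rows (Proposition~\ref{pr:value}). Equation~\eqref{SWcount} is the case where every diagram is a single box, $m=2$, $p=n-1$ is even, and everything is kept. For lines, the whole classification reads as follows.

\begin{co}\label{co:lines}
Let $a_1,\dots,a_r$ be positive integers with sum $2n-2$. Suppose that general linear subspaces of $\bP^n$ of codimensions $a_1+1,\dots,a_r+1$ are met by $d\geq2$ lines. There is a conserved weight if and only if there is a simple graph $G$ on $\{1,\dots,r\}$ such that
\begin{itemize}
\item $a_i+a_j\geq n$ for every edge $ij$,
\item $a_i+\deg_G(i)$ is odd for every $i$, and
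\item $n$ plus the number of edges is odd.
\end{itemize}
The count is then $\frac d2(\langle1\rangle+\langle-1\rangle)$.
\end{co}

\begin{rmk}
Some condition on the weight is needed. If $z$ generates $k(Y)$ over $k(B)$ and has minimal polynomial $P$, then the weight $P'(z)$ has constant count by Euler's trace formulas. The characteristic matters too: in characteristic $2$ the identity $\Tr(z^2)=\Tr(z)^2$ makes the count of the weight $1$ constant for every problem.

Outside the setting of Theorem~\ref{thm:simple}, we do not classify the weights that are regular and have constant count without being conserved. Nor do we treat conditions permuted by the Galois group, as the appendix to \cite{SW} does.
\end{rmk}

The closest earlier result is Wendt's oriented Schubert calculus \cite{Wendt}, which computes the count when the Schubert classes lift compatibly to the Chow--Witt ring. Apart from the treatment of full rows and columns, these are the problems for which keeping everything is an even minor. For them the value in Theorem~\ref{thm:main}(3) is his, and its real counterpart is due to Feh\'er and Matszangosz \cite{FM}. The existence statement in Theorem~\ref{thm:simple} is in \cite{SW} for lines and follows in general from \cite{Wendt} or \cite{Brazelton}. What is new here is the nonexistence, the uniqueness, and the counts that come from proper minors, for which the problem itself need not be orientable.

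Non-orientable problems have also been studied by orienting away from an auxiliary divisor \cite{LV,BL}, which gives counts that are constant on chambers. For the lines problem with $n$ even, a formula modeled on the degree of the real Wronski map was conjectured in \cite{KT}. By Theorem~\ref{thm:simple}, no formula of this kind holds for all configurations with a regular weight.

Our method is to factor the Jacobian. We regard solutions as subrepresentations of a quiver, so that the Jacobian becomes Schofield's determinant $J(S,T)$. Its zero locus is the ramification divisor used by Belkale \cite{Belkale} and by Belkale, Kumar and Ressayre \cite{BKR} in their work on Fulton's conjecture. Each component of this divisor is of one of two kinds. Along the first kind two solutions collide, and a conserved weight must vanish to odd order. The second kind is contracted by $\pi$, and the order of the weight is unconstrained. The contracted components are the factors of $J$ that involve only $S$ or only $T$, and removing such factors amounts to passing to a minor.

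\subsection{Outline}
Section~\ref{sec:setup} translates the problem into the language of quivers. Section~\ref{sec:zeros} describes the zeros of the Jacobian and characterizes conserved weights. Section~\ref{sec:minors} matches the contracted components with minors, and Section~\ref{sec:euler} computes the count. Section~\ref{sec:proofs} proves the results stated above and gives examples.

\section{Quiver representations, orientations, and weights}\label{sec:setup}

\subsection{Preliminaries on quivers}
Let $Q$ be a finite quiver without oriented cycles, with arrows $a\colon ta\to ha$. For integer vectors indexed by the vertices, put
\[
\chi(\beta,\gamma)=\sum_x\beta_x\gamma_x-\sum_a\beta_{ta}\gamma_{ha}.
\]
The matrix of $\chi$ is unitriangular for a suitable ordering of the vertices. Write $\varepsilon_x$ for the unit vector at $x$. For a dimension vector $\beta$, let $R_\beta$ be the affine space of representations of dimension $\beta$, acted on by $\GL(\beta)=\prod_x\GL_{\beta_x}$. For $S\in R_\beta$ and $T\in R_\gamma$, the map
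\[
\delta_{S,T}\colon\bigoplus_x\Hom(S_x,T_x)\longrightarrow\bigoplus_a\Hom(S_{ta},T_{ha}),\qquad \psi\mapsto T\psi-\psi S,
\]
has kernel $\Hom(S,T)$ and cokernel $\Ext(S,T)$. There are no higher $\Ext$ groups. Hence $\Ext(S,T)$ surjects onto $\Ext(N,C)$ for every subrepresentation $N$ of $S$ and quotient $C$ of $T$.

Suppose that $\chi(\beta,\gamma)=0$, and put $J(S,T)=\det\delta_{S,T}$. Then
\begin{equation}\label{eq:character}
J(\sigma S,\tau T)=\prod_x(\det\sigma_x)^{\chi(\varepsilon_x,\gamma)}(\det\tau_x)^{-\chi(\beta,\varepsilon_x)}\,J(S,T).
\end{equation}
We write $\beta\perp\gamma$ if $\chi(\beta,\gamma)=0$ and $J$ is not identically zero. Up to a sign depending only on dimensions, $J$ is multiplicative in direct sums in each variable, whenever the factors are defined. If $J$ is nonzero on a direct sum, then all the factors are defined and nonzero.

Let $\SI(\beta,\gamma)$ be the span of the polynomials $J(-,T)$ on $R_\beta$, and $\SI'(\beta,\gamma)$ the span of the $J(S,-)$ on $R_\gamma$. Both spaces are defined over the prime field. We use the following results, valid over an algebraically closed field of any characteristic.

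\begin{enumerate}
\item[(Q1)] If $\chi(\beta,\gamma)=0$, a general representation of dimension $\beta+\gamma$ has a finite number $d(\beta,\gamma)$ of subrepresentations of dimension $\beta$. They are reduced, and their number does not depend on the field \cite{CB}. The space $\SI(\beta,\gamma)$ has dimension $d(\beta,\gamma)$ and consists of all semi-invariants with the character given by \eqref{eq:character} \cite[Theorem 1]{DW}, \cite{DSW}.
\item[(Q2)] If $\beta$ is nowhere zero, every nonzero semi-invariant on $R_\beta$ lies in $\SI(\beta,\eta)$ for a unique dimension vector $\eta$ with $\beta\perp\eta$ \cite[Theorem 1]{DW}.
\item[(Q3)] For general $N\in R_\nu$ and $T\in R_\gamma$, the dimension of $\Ext(N,T)$ is the maximum of $-\chi(\nu',\gamma)$ over those $\nu'$ such that every member of $R_\nu$ has a subrepresentation of dimension $\nu'$ \cite[Theorem 5.4]{Schofield}, \cite{CB}. In particular, $\beta\perp2\gamma$ implies $\beta\perp\gamma$.
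\end{enumerate}
Reversing the arrows and transposing the matrices exchanges the roles of $S$ and $T$. So each statement has a dual, which we also use.

\subsection{Solutions and their Jacobians}
Assume $\beta\perp\gamma$. Let $B=R_{\beta+\gamma}$ and $X=\prod_x\Gr(\beta_x,\beta_x+\gamma_x)$, with tautological subbundles $\calS_x$ and quotient bundles $\mathcal Q_x$. A \emph{solution} of $M\in B$ is a subrepresentation of dimension $\beta$. The solutions are the zeros of the section of
\[
\calV=\bigoplus_a\Hom(\calS_{ta},\mathcal Q_{ha})
\]
induced by $M$. The variety $Y\subset B\times X$ of representations with a solution is a vector bundle over $X$. The projection $\pi\colon Y\to B$ is proper and generically \'etale of degree $d(\beta,\gamma)$.

In bases adapted to a solution we have $M=\left(\begin{smallmatrix}S&E\\0&T\end{smallmatrix}\right)$. Thus, locally over $X$, the variety $Y$ is a product with fiber coordinates $S$, $T$, $E$. The graph of $\psi=(\psi_x\colon S_x\to T_x)$ is another solution exactly when
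\begin{equation}\label{eq:graph}
\delta_{S,T}(\psi)=\psi E\psi .
\end{equation}
So $J(S,T)$ is the Jacobian determinant of the section, and the solution is simple exactly when $J(S,T)\neq0$. Weights and their counts are defined as in the introduction. The divisor of a weight is well defined modulo $2$, and we write $\equiv$ for congruence modulo $2$.

\begin{lm}\label{lm:parity}
Let $P(S,T)$ be a nonzero polynomial with character $\prod_x(\det\sigma_x)^{u_x}(\det\tau_x)^{-v_x}$. It defines a section of $\bigotimes_x(\det\calS_x)^{u_x+v_x}$ on $Y$.
\begin{enumerate}
\item If every $u_x+v_x$ is even, evaluating $P$ in adapted bases of determinant one defines a weight $[P]$ with $\dv[P]\equiv\dv P$.
\item If $\dv w\equiv\dv P$ for some weight $w$, then $u_x+v_x$ is even whenever $\beta_x\gamma_x>0$.
\item If $\dv w\equiv0$, then $w$ is the class of a constant.
\end{enumerate}
\end{lm}
\begin{proof}
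The bundle $\det\calS_x\otimes\det\mathcal Q_x$ is trivial. Two adapted bases of determinant one differ by blocks with $\det\sigma_x\det\tau_x=1$, which gives (1). Since $Y$ is a vector bundle over $X$, its units are constant, and $\Pic Y$ is free on the $\det\calS_x$ with $\beta_x\gamma_x>0$. This gives (2) and (3).
\end{proof}

For $P=J$ the exponent $u_x+v_x$ is
\[
\omega_x(\beta,\gamma)=\chi(\varepsilon_x,\gamma)+\chi(\beta,\varepsilon_x).
\]
We call the pair $(\beta,\gamma)$ \emph{even} if $\omega_x(\beta,\gamma)$ is even at every vertex.

\subsection{The quiver of a Schubert problem}\label{sec:star}
Given $\bl$, take a star-shaped quiver with center $o$ and one arm for each diagram. Suppose the corners of $\lambda^i$, from top to bottom, are in rows $a_1<\dots<a_\ell$ and columns $b_1>\dots>b_\ell$. Then its arm is $x_1\to\dots\to x_\ell\to o$, and we put
\[
\beta_{x_j}=a_j,\qquad \gamma_{x_j}=p-b_j,\qquad \beta_o=m,\qquad\gamma_o=p.
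\]
The resulting map $\pi\colon Y\to B$ is the one in the introduction, extended to matrices of less than full rank. The pair has the following property.
\begin{enumerate}
\item[(H)] The vector $\beta$ is nowhere zero, and $\gamma$ vanishes only at sources.
\end{enumerate}

Now let $(\beta,\gamma)$ be any pair on this quiver that increases weakly along the arms. On a given arm write $\beta_j,\gamma_j$ for the entries, with $\beta_0=0$ and $\gamma_{\ell+1}=\gamma_o$. The arm determines a diagram in a $\beta_o\times\gamma_o$ rectangle, with $\gamma_{j+1}-\gamma_j$ columns of height $\beta_j$ for each $j\geq1$. Then $\chi(\beta,\gamma)$ is $\beta_o\gamma_o$ minus the total number of boxes. The nested subspaces on an arm form a tower of Grassmann bundles that maps birationally onto the Schubert variety of its diagram. So when $\chi(\beta,\gamma)=0$, the number $d(\beta,\gamma)$ is the number of solutions of the Schubert problem formed by these diagrams. We also have
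\begin{equation}\label{eq:omega}
\omega_{x_j}=(\beta_j-\beta_{j-1})-(\gamma_{j+1}-\gamma_j),\qquad \omega_o=\beta_o+\gamma_o-\sum_{\text{arms}}\beta_\ell .
\end{equation}

\section{A geometric description of the zeros of the Jacobian}\label{sec:zeros}

In this section $\beta\perp\gamma$ is any pair on any $Q$. The irreducible components of $\{J=0\}\subset R_\beta\times R_\gamma$ are invariant under $\GL(\beta)\times\GL(\gamma)$. They therefore correspond to the components of the zero locus of $J$ on $Y$. Call a component \emph{split} if it has the form $D_1\times R_\gamma$ or $R_\beta\times D_2$.

The dimension count in the next proof is Schofield's \cite{Schofield}. The second assertion of part (1) is the key step in Belkale's proof of Fulton's conjecture; see \cite{Belkale} and the appendix to \cite{DWcomb}.

\begin{pr}\label{pr:dichotomy}
Suppose $k$ is algebraically closed. Let $D$ be a component of $\{J=0\}$, and let $\widetilde D\subset Y$ be the corresponding divisor.
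\begin{enumerate}
\item If $D$ is split, no point of $\widetilde D$ is isolated in its fiber of $\pi$. If $D=D_1\times R_\gamma$, every $S\in D_1$ has a subrepresentation of some dimension $\nu'$ with $\chi(\nu',\gamma)<0$.
\item If $D$ is not split, the local ring of the fiber at a general point of $\widetilde D$ is $k[z]/(z^2)$.
\end{enumerate}
\end{pr}

\begin{proof}
Over a dense smooth open subset of $D$, the spaces $\Hom(S,T)$ form a vector bundle $\mathcal H$ of some rank $q\geq1$. Let $\rho\neq0$ be the vector of ranks of a general element of $\mathcal H$, and put $\nu=\beta-\rho$ and $\theta=\gamma-\rho$. Let $H$ be the variety of all triples $(S,T,\phi)$ in which $\phi\colon S\to T$ is a homomorphism of rank $\rho$. Write $N$, $I$, $C$ for the kernel, image and cokernel of $\phi$.

The tuples of linear maps of rank $\rho$ form a single orbit, of dimension $\sum_x(\beta_x\gamma_x-\nu_x\theta_x)$. For fixed $\phi$, the equation $T\phi=\phi S$ imposes $\sum_a(\beta_{ta}\gamma_{ha}-\nu_{ta}\theta_{ha})$ independent linear conditions on $(S,T)$. Hence $H$ is irreducible of dimension $\dim(R_\beta\times R_\gamma)-\chi(\nu,\theta)$. The closure of its image lies in $\{J=0\}$ and contains $D$, so it equals $D$. Thus $H$ and $\mathcal H$ share a dense open subset, and
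\begin{equation}\label{eq:q}
q=1-\chi(\nu,\theta).
\end{equation}

Let $Z_\nu\subset R_\beta$ and $Z_\rho\subset R_\gamma$ be the sets of representations having a subrepresentation of dimension $\nu$ and $\rho$, respectively. They are closed and irreducible, and $D\subseteq Z_\nu\times Z_\rho$.

Suppose that $\Ext(N,T)\neq0$ for a general triple. By semicontinuity this holds for all triples. Taking $S=N\oplus I$, we see that it holds for all $N\in R_\nu$ and $T\in Z_\rho$. Since $\Ext(S,T)$ surjects onto $\Ext(N,T)$, the polynomial $J$ vanishes on $Z_\nu\times Z_\rho$. Therefore $D=Z_\nu\times Z_\rho$. As $D$ has codimension one, it is split. Dually, $D$ is split if $\Ext(S,C)\neq0$ for a general triple.

\emph{Proof of} (2). We now know that $\Ext(N,T)=\Ext(S,C)=0$ for a general triple. Then $\Ext(N,C)=0$, so \eqref{eq:q} reads $q=1-\dim\Hom(N,C)$. Hence $q=1$ and $\Hom(N,C)=0$. The exact sequence $\Hom(N,C)\to\Ext(N,I)\to\Ext(N,T)$ gives $\Ext(N,I)=0$. Consider the maps
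\[
\Ext(T,S)\to\Ext(I,I)\to\Ext(S,I)\to\Ext(S,T).
\]
The first is surjective because $I$ is a subrepresentation of $T$ and a quotient of $S$. The cokernels of the other two are $\Ext(N,I)=0$ and $\Ext(S,C)=0$. The composite is $E\mapsto\phi E\phi$. So for general $E$ the class of $\phi E\phi$ spans the line $\Ext(S,T)$.

Use \eqref{eq:graph} to eliminate the coordinates complementary to $\ker\delta_{S,T}=k\phi$. This gives $\psi=z\phi+O(z^2)$ and leaves the single equation $z^2[\phi E\phi]+O(z^3)=0$ in $\Ext(S,T)$, which proves (2).

\emph{Proof of} (1). By duality we may assume that $D=D_1\times R_\gamma$. Take a general triple. Every first-order deformation $\dot T$ of $T$, with $S$ fixed, lifts to the bundle $\mathcal H$. So $\dot T\phi$ has class zero in $\Ext(S,T)$. These classes make up the image of $\Ext(I,T)\to\Ext(S,T)$, whose cokernel is $\Ext(N,T)$. Thus $\Ext(N,T)\cong\Ext(S,T)\neq0$.

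By the argument above, $D_1=Z_\nu$, $R_\gamma=Z_\rho$, and $\Ext(N,T)\neq0$ for all $N\in R_\nu$ and $T\in R_\gamma$. By (Q3), every $S\in D_1$ has a subrepresentation $N'$ of some dimension $\nu'$ with $\chi(\nu',\gamma)<0$.

Now let $S\subset M$ be a point of $\widetilde D$. The subrepresentations of $M/N'$ of dimension $\beta-\nu'$ are the zeros of a section of a vector bundle. The rank of this bundle is less than the dimension of its base by $\chi(\beta-\nu',\gamma)>0$. So $S/N'$ is not isolated among them, and $S$ is not an isolated solution.
\end{proof}

We return to an arbitrary field $k$ of characteristic not $2$.

\begin{df}\label{df:conserved}
A weight $w$ is \emph{conserved} if it has the following property. Let $A\supset k$ be a complete discrete valuation ring with fraction field $K$, and let $M\in B(A)$ send $\Spec K$ to the generic point of $B$. Let $W_0$ be an isolated solution of the special fiber. Then
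\[
\sum_{W\to W_0}\Tr_{K(W)/K}\langle w(W)\rangle
\]
lies in the image of $\GW(A)\to\GW(K)$. The sum runs over the solutions of the generic fiber that specialize to $W_0$. Its reduction to the residue field of $A$ is the \emph{index} of $W_0$.
\end{df}

\begin{pr}\label{pr:conserved}
A weight $w$ is conserved if and only if $\dv w\equiv\dv(Jfg)$ for some polynomials $f(S)$ and $g(T)$ over $k$ that divide $J$. In that case $w$ is regular, and the index of an isolated solution does not depend on the deformation.
\end{pr}

\begin{proof}
Let $A$, $M$, $W_0$ be as in the definition, and let $A'$ be the local ring of $Y\times_B\Spec A$ at $W_0$. In a standard chart of $X$, the solutions are cut out by as many equations as there are variables, and their Jacobian is $J$. So $A'$ is a finite free complete intersection over $A$. The sum in the definition is the transfer of $\langle w\rangle$ from $A'\otimes_AK$ to $K$.

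Suppose that $\dv w\equiv\dv(Jfg)$. By Proposition~\ref{pr:dichotomy}(1), $f$ and $g$ do not vanish at $W_0$. The local rings of $Y$ are factorial, so up to a square $w=u/J$, with $u$ a unit at the image of $W_0$ in $Y$. In particular $w$ is regular. Scheja and Storch \cite[\S\S3--4]{SS} construct a generator $\zeta$ of the $A'$-module $\Hom_A(A',A)$, compatible with base change, such that $\Tr(z)=\zeta(Jz)$. The form $(z,z')\mapsto\zeta(uzz')$ is unimodular over $A$, and its generic fiber is the transfer of $\langle u/J\rangle$. So $w$ is conserved. The reduction of this form is the Scheja--Storch form of $W_0$ twisted by $u$, which depends only on the special fiber. At a simple solution it is the transfer of $\langle w(W_0)\rangle$.

Conversely, suppose that $w$ is conserved. Let $Z\subset Y$ be a prime divisor that does not come from split components. We claim that $v_Z(w)\equiv v_Z(J)$.

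Either $\pi$ is generically \'etale along $Z$, or Proposition~\ref{pr:dichotomy}(2) applies to the geometric components of $Z$. In both cases $\pi(Z)$ is a divisor. Let $A$ be the completed strict henselization of $B$ at the generic point of $\pi(Z)$, and let $W_0$ lie over the generic point of $Z$. Then $A'$ is the completed strict henselization of $Y$ along $Z$. It has rank one over $A$ in the first case and rank two in the second.

A class in the image of $\GW(A)$ has discriminant of even valuation. In rank one, this says that $v_Z(w)$ is even, while $v_Z(J)=0$. In rank two, the residue field extension is purely inseparable of degree at most two, hence trivial. So $A'=A[\sqrt t\,]$ for a uniformizer $t$. The transfer of $\langle w\rangle$ has discriminant $t\operatorname{Norm}(w)$, so $v_Z(w)$ is odd. Also $v_Z(J)=1$, since $J$ generates the different $(2\sqrt t\,)$. This proves the claim.

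Modulo $2$, the difference $\dv w-\dv J$ is thus a sum of split components. Such a sum is $\dv(fg)$ for squarefree polynomials $f(S)$ and $g(T)$ dividing $J$.
\end{proof}

\begin{pr}\label{pr:constant}
A conserved weight $w$ has constant count. Suppose that $M\in B(K)$ has isolated solutions forming a scheme of degree $d(\beta,\gamma)$ over $K$, as happens when it has finitely many solutions. Then their indices add up to the image of $e(w)$ in $\GW(K)$.
\end{pr}

\begin{proof}
Since $Y$ is irreducible and $\dim Y=\dim B$, the fiber of $\pi$ over a point of codimension one is finite. Since $\pi$ is proper, every solution of the generic configuration specializes to a point of that fiber. So the second residue of $e(w)$ vanishes along every prime divisor of the affine space $B$. Milnor's exact sequence \cite[IX.3.1]{Lam}, applied one variable at a time, shows that $e(w)\in\GW(k)$.

For the second statement, let $y$ be a point of $B$ with indeterminate coordinates. Deform $M$ to $M+ty$ over $A=K(y)[[t]]$. The algebras $A'$ at the given isolated solutions have total rank $d(\beta,\gamma)$, so they account for all the solutions of the generic fiber. Therefore $e(w)$ and the sum of the indices have the same image in $\GW(K(y)((t)))$. The map from $\GW(K)$ to this group is injective.
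\end{proof}

\section{The split factors in terms of minors}\label{sec:minors}

\begin{df}
A \emph{minor} of a pair $\beta\perp\gamma$ is a choice of decompositions $\beta=\beta'+\beta''$ and $\gamma=\gamma'+\gamma''$ into dimension vectors, such that
\[
\beta'\perp\gamma',\quad\beta'\perp\gamma'',\quad\beta''\perp\gamma',\quad\beta''\perp\gamma'',\quad\text{and}\quad d(\beta',\gamma')=d(\beta,\gamma).
\]
It is \emph{even} if the pair $(\beta',\gamma')$ is even, and \emph{double} if $\beta'$ and $\gamma'$ are divisible by $2$.
\end{df}

Taking direct sums shows that a minor satisfies $\beta\perp\gamma'$, $\beta\perp\gamma''$, $\beta'\perp\gamma$ and $\beta''\perp\gamma$.

\begin{lm}\label{lm:dictionary}
For the pair attached to a Schubert problem, these notions agree with those in the introduction.
\end{lm}

\begin{proof}
We first show that the four vectors of a minor increase weakly along the arms. Let $x\to y$ be an arrow, and let $k_x$ be the simple representation at $x$. A representation of dimension $\eta$ with $\eta_x>\eta_y$ contains $k_x$. Since $\beta_j>\beta_{j-1}$ at each corner, every $S\in R_\beta$ surjects onto $k_x$, so $\beta\not\perp\eta$. Since $\chi(\varepsilon_x,\gamma)=\gamma_x-\gamma_y<0$, we have $\Ext(k_x,T)\neq0$ for every $T\in R_\gamma$, so $\eta\not\perp\gamma$.

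Decompositions into weakly increasing vectors correspond to choices of kept rows and columns, up to exchanging equal rows or equal columns. Namely, $\beta'_j$ is the number of kept rows among the first $a_j$, and $\gamma'_j$ is the number of kept columns among the last $p-b_j$. By Section~\ref{sec:star}, the four pairs give the four tuples of diagrams. Equation~\eqref{eq:omega} turns evenness into (E1) and (E2). The two meanings of double visibly agree.
\end{proof}

\begin{pr}\label{pr:minors}
Let $\beta\perp\gamma$ satisfy {\rm(H)}.
\begin{enumerate}
\item For any minor, $\SI(\beta,\gamma'')$ and $\SI'(\beta'',\gamma)$ are one-dimensional. Their generators $f(S)$ and $g(T)$ divide $J$. Moreover $d(\beta'',\gamma'')=1$.
\item Any polynomials $f(S)$ and $g(T)$ dividing $J$ arise in this way from a minor. The parities of $\omega_x(\beta',\gamma')$ at the vertices with $\gamma_x=0$ can be prescribed.
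\end{enumerate}
\end{pr}

\begin{proof}
We may assume that $k$ is algebraically closed. If $\beta\perp\eta$, multiplication by a nonzero element of $\SI(\beta,\eta)$ embeds $\SI(\beta,\eta')$ in $\SI(\beta,\eta+\eta')$. So $d(\beta,\eta')\leq d(\beta,\eta+\eta')$ by (Q1), and dually in the first variable. Put $d=d(\beta,\gamma)$.

(1) We have $d=d(\beta',\gamma')\leq d(\beta,\gamma')\leq d$. Hence
\begin{equation}\label{eq:fixed}
f\cdot\SI(\beta,\gamma')=\SI(\beta,\gamma)
\end{equation}
for every nonzero $f\in\SI(\beta,\gamma'')$, and so $f$ divides $J$. The ratio of two such $f$ preserves a nonzero finite-dimensional space of rational functions. It is therefore algebraic over $k$, hence constant. The argument for $g$ is dual. Finally, $0<d(\beta'',\gamma'')\leq d(\beta,\gamma'')=1$.

(2) Factors of a semi-invariant are semi-invariants. Apply (Q2) to $f$ and to the quotients $J(-,T)/f$. This gives $\gamma=\gamma'+\gamma''$ with $f\in\SI(\beta,\gamma'')$, and \eqref{eq:fixed} holds. In particular $d(\beta,\gamma')=d$.

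For $g$ we must allow for the zeros of $\gamma$. Let $p_x$ be the dimension vector of the indecomposable projective at $x$, so that $\chi(p_x,\eta)=\eta_x$. By (H), the vector
\[
\bar\beta=\beta-\sum_{\gamma_x=0}\beta_x\,p_x
\]
vanishes wherever $\gamma$ does. It defines the same character of $\GL(\gamma)$ as $\beta$. The dual of (Q2), on the subquiver where $\gamma$ is nonzero, writes $\bar\beta$ as a sum of two dimension vectors, which give the characters of $J(S,-)/g$ and of $g$. Distribute the $\beta_x\geq1$ copies of each $p_x$ between these two vectors in any way. By (Q1), we obtain $\beta=\beta'+\beta''$ with
\begin{equation}\label{eq:fixedg}
g\in\SI'(\beta'',\gamma),\qquad g\cdot\SI'(\beta',\gamma)=\SI'(\beta,\gamma).
\end{equation}
Moving one copy of $p_x$ changes $\omega_x(\beta',\gamma')$ by one and leaves the other $\omega_y(\beta',\gamma')$ unchanged. So the parities can be prescribed. As in (1), $f$ and $g$ span their spaces. Thus $g=J(S'',-)$ up to a scalar, for general $S''\in R_{\beta''}$.

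It remains to check that we have a minor. For general $S$, $T'$, $T''$ we have $J(S,T'\oplus T'')\neq0$. By \eqref{eq:fixedg} there is $S'\in R_{\beta'}$ with
\[
J(S'',T'\oplus T'')\,J(S',T'\oplus T'')\neq0.
\]
This gives the four relations $\perp$, and with them $d(\beta',\gamma')\leq d(\beta,\gamma')=d$.

For the reverse inequality, fix a general $T''$ and restrict \eqref{eq:fixedg} to the representations $T'\oplus T''$. We find that
\[
J(S,T'')\,J(S,-)\in J(S'',-)\cdot\SI'(\beta',\gamma')
\]
as polynomials on $R_{\gamma'}$, for every $S\in R_\beta$. The $S$ with $J(S,T'')\neq0$ are dense, so their polynomials $J(S,-)$ span $\SI'(\beta,\gamma')$. Hence $d\leq d(\beta',\gamma')$.
\end{proof}

\section{The Euler number of an even minor}\label{sec:euler}

For a pair $\beta\perp\gamma$ with $d=d(\beta,\gamma)$, put $s=d(\beta/2,\gamma/2)$ if $\beta$ and $\gamma$ are divisible by $2$, and $s=0$ otherwise. The first computation is the quiver form of those in \cite{Wendt,FM}.

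\begin{pr}\label{pr:euler}
If $\beta\perp\gamma$ is even, then $d\equiv s\pmod 2$, and for a suitable sign
\[
e(\pm[J])=\frac{d+s}{2}\,\langle1\rangle+\frac{d-s}{2}\,\langle-1\rangle.
\]
\end{pr}

\begin{proof}
Remove the vertices where $\beta+\gamma$ vanishes. We have
\[
\Hom(\det TX,\det\calV)\cong\bigotimes_x(\det\calS_x)^{\omega_x(\beta,\gamma)},
\]
so $\calV$ is relatively oriented over $\mathbb Z$. The local index of a simple zero is the transfer of $\langle J\rangle$, computed in adapted bases of determinant one. Thus $e([J])$ is the Euler number of $\calV$ \cite[Theorem 1.1]{BW}.

For a relatively oriented bundle on a smooth proper $\mathbb Z$-scheme, Bachmann and Wickelgren \cite[Theorem 5.11]{BW} show that the Euler number over any field is
\[
\frac{n_{\mathbb C}+n_\R}{2}\,\langle1\rangle+\frac{n_{\mathbb C}-n_\R}{2}\,\langle-1\rangle.
\]
Here $n_{\mathbb C}\equiv n_\R\pmod 2$ are the complex and real topological Euler numbers. We have $n_{\mathbb C}=d$, so it remains to show that $n_\R=\pm s$. The number $n_\R$ is the sum of the signs of $[J]$ over the real solutions of a general real $M$.

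Suppose that some $\chi(\beta,\varepsilon_x)$ is odd. Then $\chi(\varepsilon_x,\gamma)$ is odd too. Act on $M$ by a linear map of determinant $-1$ at the vertex $x$. This carries solutions to solutions and adapted bases to adapted bases. To restore determinant one we negate one basis vector, which changes the sign of $J$ by \eqref{eq:character}. So $n_\R=-n_\R$, and $n_\R=0=s$.

Otherwise all the $\chi(\beta,\varepsilon_x)$ and $\chi(\varepsilon_x,\gamma)$ are even. Since $\chi$ is unitriangular, $\beta$ and $\gamma$ are divisible by $2$. A space of linear maps between even-dimensional real vector spaces has a canonical orientation, so $X(\R)$ and $\calV(\R)$ are oriented. As $X(\R)$ is connected, these orientations agree with the relative orientation up to a global sign.

Write each $\R^{\beta_x+\gamma_x}$ as a sum of planes $\Pi$, and let a product of circles rotate the planes independently, with equivariant parameters $y_\Pi$. A fixed point of $X(\R)$ is a choice of $\beta_x/2$ planes at each vertex. At such a point, $TX$ and $\calV$ are sums of equally many spaces $\Hom(\Pi,\Pi')$, with $\Pi$ chosen and $\Pi'$ not chosen. Each of these has equivariant Euler class $y_{\Pi'}^2-y_\Pi^2$, up to a universal sign. The localization formula \cite{AB} for $\pm n_\R$ is therefore, term by term, the localization formula for the complex Euler number of the pair $(\beta/2,\gamma/2)$, with parameters $y_\Pi^2$. Hence $n_\R=\pm s$.
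\end{proof}

\begin{pr}\label{pr:value}
Let $\beta\perp\gamma$ satisfy {\rm(H)}. Take an even minor, with generators $f$ and $g$ over $k$ as in Proposition~\ref{pr:minors}. Then $w=[Jfg]$ is a conserved weight. For some $u\in k^*$, its count is $\langle u\rangle$ times the count of $[J]$ for the pair $(\beta',\gamma')$.
\end{pr}

\begin{proof}
The exponent of $Jfg$ in Lemma~\ref{lm:parity} is
\[
\omega_x(\beta,\gamma)+\omega_x(\beta'',\gamma'')\equiv\omega_x(\beta',\gamma')\equiv0 .
\]
So $w$ is defined, and it is conserved by Proposition~\ref{pr:conserved}.

Choose general $S''\in R_{\beta''}(k)$ and $T''\in R_{\gamma''}(k)$. If $k$ is finite, first pass to a large extension of odd degree, which changes neither the square classes nor $\GW$. Up to scalars, $f=J(-,T'')$ and $g=J(S'',-)$.

Let $M'$ be the generic representation of dimension $\beta'+\gamma'$, and put $M=M'\oplus S''\oplus T''$. If $S'\subset M'$ is a solution with quotient $T'$, then $S'\oplus S''$ is a solution of $M$ with quotient $T'\oplus T''$. The pair $(S',T')$ is generic, so the four determinants below are nonzero and this solution is simple. At this solution
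\[
Jfg=\pm\,J(S',T')\,J(S',T'')^2\,J(S'',T')^2\,J(S'',T'')^3,
\]
with a sign that depends only on the dimension vectors. These solutions have total degree $d(\beta',\gamma')=d(\beta,\gamma)$. By Proposition~\ref{pr:constant} their indices add up to $e(w)$. This proves the claim, with $u=\pm J(S'',T'')$ for this normalization of $f$ and $g$.
\end{proof}

\section{Proofs of the main theorems and examples}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\beta,\gamma)$ be the pair attached to $\bl$, and use Lemma~\ref{lm:dictionary} to pass between the two notions of minor.

(1) An even minor gives a conserved weight by Proposition~\ref{pr:value}. Conversely, let $w$ be conserved. By Proposition~\ref{pr:conserved}, $\dv w\equiv\dv(Jfg)$ with $f$ and $g$ dividing $J$. Take a minor that gives $f$ and $g$. By Lemma~\ref{lm:parity}(2), $\omega_x(\beta',\gamma')$ is even wherever $\gamma_x>0$. By Proposition~\ref{pr:minors}(2) we can make it even at the other vertices.

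(2) Let $w$ and $w'$ be conserved. Then $\dv(w/w')\equiv\dv(fg)$ for squarefree $f(S)$ and $g(T)$ dividing $J$. Take a minor that gives $f$ and $g$. The exponents of $fg$ are
\[
\omega_x(\beta'',\gamma'')=\omega_x(\beta,\gamma)-\omega_x(\beta',\gamma').
\]
So, as in (1), we may assume that the pair $(\beta'',\gamma'')$ is even. It has $d(\beta'',\gamma'')=1$. By the congruence in Proposition~\ref{pr:euler}, $\beta''$ and $\gamma''$ are divisible by $2$.

By (Q3) we have $\beta\perp\gamma''/2$. Hence the line $\SI(\beta,\gamma'')$ contains a nonzero square. Its generator $f$ is squarefree, so $f$ is constant. Dually $g$ is constant. By Lemma~\ref{lm:parity}(3), $w/w'$ is the class of a constant.

(3) Combine Propositions~\ref{pr:value}, \ref{pr:euler} and~\ref{pr:constant}.
\end{proof}

Apart from Lemma~\ref{lm:dictionary}, this proof used only (H). So Theorem~\ref{thm:main} also holds for the subrepresentations of any quiver without oriented cycles, for every pair $\beta\perp\gamma$ satisfying (H).

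\begin{proof}[Proof of Theorem~\ref{thm:simple}]
There are $mp$ arms, each with one vertex, at which $\beta=1$ and $\gamma=p-1$. A representation $S$ consists of vectors $u_i\in k^m$. A representation $T$ consists of maps $T_i\colon k^{p-1}\to k^p$, and these give covectors $\xi_i=\det(T_i,-)$. Eliminating the arm components of $\psi$ in $\delta_{S,T}$ leaves the map $\psi_o\mapsto(\xi_i(\psi_ou_i))_i$. Thus
\begin{equation}\label{eq:simpleJ}
J=\pm\det(u_1\otimes\xi_1,\dots,u_{mp}\otimes\xi_{mp}).
\end{equation}

\emph{Step 1: $\{J=0\}$ is geometrically irreducible and not split.}
The determinant \eqref{eq:simpleJ} is linear in each $u_i$ and each $\xi_i$, so each of them occurs in exactly one irreducible factor. The factors are invariant under $\SL_m\times\SL_p$. Hence a factor involving one $u_i$ involves at least two. The symmetric group on the $mp$ indices permutes the factors, so all the $u_i$ occur in one factor. The same holds for the $\xi_i$.

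If these two factors were different, one of them would be alternating. But an alternating function of $mp>\max(m,p)$ such vectors is zero. So \eqref{eq:simpleJ} is irreducible in the $u_i$ and $\xi_i$. The map $T_i\mapsto\xi_i$ is a fibration with irreducible fibers over the nonzero covectors, and $\{\xi_i=0\}$ has codimension two. This completes the step.

Let $Z\subset Y$ be the corresponding divisor, and put $\Delta=\pi(Z)$.

\emph{Step 2: a constant weight does not have constant count.}
We may assume that $k$ is algebraically closed. The description $A'=A[\sqrt t\,]$ in the proof of Proposition~\ref{pr:conserved} has two consequences. First, $Z\to\Delta$ is separable. Second, the discriminant of the count has order $\deg(Z\to\Delta)$ along $\Delta$, modulo $2$. So it suffices to show that a general $M\in\Delta$ has just one solution on $Z$.

Let $W$ be such a solution. The image of $d\pi$ at $W$ is a hyperplane. It contains the tangent space $T_M\Delta$ by separability, so it equals $T_M\Delta$. On the other hand, it consists of those $\dot M$ whose lower left block has class zero in $\Ext(S,T)$. Write $M=(M_i\colon k^p\to k^{m+p})$. Let $s_i\in k^p$ span the solution at the $i$th arm, so that $u_i=M_is_i$. Then $T_M\Delta$ has the equation
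\[
\sum_i c_i\,\xi_i(\dot M_is_i)=0,
\]
where $\sum_ic_i\,u_i\otimes\xi_i=0$ is the unique linear relation and each $\xi_i$ is regarded as a covector vanishing on $W$.

Some $c_i$ is nonzero. Since $Z$ is irreducible and symmetric in the arms, all the $c_i$ are nonzero at a general point of $Z$. So $T_M\Delta$ determines the lines $ks_i$, and hence the lines $ku_i$. These span $W$, because the locus where they do not has codimension $mp-m+1\geq2$. Thus $M$ determines $W$.

\emph{Step 3.}
A regular weight has divisor $0$ or $Z$ modulo $2$. In the first case it is constant by Lemma~\ref{lm:parity}(3), and Step 2 rules it out. In the second case $\dv w\equiv\dv J$, and by Lemma~\ref{lm:parity}(2) the number $\omega_o=m+p-mp$ is even. This means that $m$ and $p$ are both even. Conversely, if they are both even, then $(\beta,\gamma)$ is even and $[J]$ is a regular weight with constant count. By Lemma~\ref{lm:parity}(3), it is the only weight with divisor $Z$, up to a constant.

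The lines problem is the case $(m,p)=(2,n-1)$ when the planes are given by bases. When they are given by pairs of equations, as in \cite{SW}, it is the case $(m,p)=(n-1,2)$ in the dual space. There \eqref{eq:simpleJ} is, up to sign, the determinant that defines $i(L)$.
\end{proof}

Over a number field the failure is already visible on rational points. The discriminant in Step 2 is not a constant times a square. By Hilbert's irreducibility theorem, it therefore takes more than one square class on the rational configurations with only simple solutions.

\begin{proof}[Proof of Corollary~\ref{co:lines}]
Here $m=2$, $p=n-1$ and $\lambda^i=(a_i)$. Since $d\geq2$, no $a_i$ equals $n-1$, so $\gamma$ is nowhere zero. Every minor keeps both rows, because a problem with at most one row has at most one solution. So by Proposition~\ref{pr:minors}, no nonconstant $g(T)$ divides $J$.

A representation $S$ consists of vectors $u_i\in k^2$. Consider a subrepresentation of dimension $\nu'$, with $\nu'_o=j$, that is nonzero on the set $I$ of arms. Then
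\[
\chi(\nu',\gamma)=j(n-1)-\sum_{i\in I}a_i .
\]
This is never negative for $j=2$. If it is negative for $j=0$, then some $u_i$ is zero, which happens in codimension two. If it is negative for $j=1$, then $|I|\geq2$ and the $u_i$ with $i\in I$ lie on a line, which happens in codimension $|I|-1$.

By Proposition~\ref{pr:dichotomy}(1), every split component is therefore defined by a bracket $[ij]=\det(u_i,u_j)$ with $a_i+a_j\geq n$. Conversely, $\Ext(S,T)\neq0$ wherever such a bracket vanishes, so the bracket divides $J$.

Modulo squares, a product of these brackets is $f=\prod_{ij\in G}[ij]$ for a simple graph $G$. The exponents of $Jf$ are $1-a_i-\deg_G(i)$ on the arms and $n+1-r+|G|$ at the center, where $|G|$ is the number of edges. By Proposition~\ref{pr:conserved} and Lemma~\ref{lm:parity}, a conserved weight exists exactly when they are all even for some $G$. Summing the conditions on the arms shows that they force $r$ to be even. This gives the stated criterion. No minor is double, since each diagram has exactly one nonempty row and it is kept. So $s=0$.
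\end{proof}

\subsection{Examples}
Consider the lines in $\bP^4$ meeting two lines and two planes. Here $(a_1,\dots,a_4)=(2,2,1,1)$ and $d=2$. The problem is not orientable, but the graph with the single edge $12$ satisfies Corollary~\ref{co:lines}. A representation $T$ gives vectors $t_1,t_2\in k^3$ and covectors $\xi_3,\xi_4$. Solving for $\psi_o(u_1)\in kt_1$ and $\psi_o(u_2)\in kt_2$, one finds
\[
J=\pm[12]\,\Bigl([23][14]\,\xi_3(t_1)\xi_4(t_2)-[13][24]\,\xi_3(t_2)\xi_4(t_1)\Bigr).
\]
The first factor is split. The second is the conserved weight, and it vanishes when two cross-ratios agree. The count is $\langle1\rangle+\langle-1\rangle$.

By contrast, the three lines meeting four planes in $\bP^5$ have no conserved weight. There all $a_i=2$ and no edge is allowed.

Finally, take $m=4$, $p=5$ and $\bl=((3,3),(3,3),(2,2),(2,2))$. The first two diagrams violate (E1) if everything is kept. Discard a nonempty column from each of the first two rectangles and an empty column from each of the last two. This leaves four copies of $(2,2)$ in a $4\times4$ square, a problem with six solutions. The original problem also has six, since its solutions lie in the hyperplane spanned by the first two given subspaces. So we have a double minor, and $\bl'/2$ is the problem of the lines meeting four lines in $\bP^3$. Thus $s=2$, and the count is $4\langle1\rangle+2\langle-1\rangle$.

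\end{document}
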